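\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremNS}{Theorem (Necklace Splitting theorem)}
\newtheorem*{theoremSW}{Theorem (Stromquist--Woodall theorem)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\ind}{Index}
\DeclareMathOperator{\des}{des}

\title{Thieves can take any fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many intervals are needed to cut the same fraction $s/r$, written in lowest terms, from $m$ measures on a segment. The answer is $\lfloor((r-1)m+s)/r\rfloor$. On a circle the answer is $\lfloor (r-1)m/r\rfloor$, except that one more arc may be needed when $m\equiv1\pmod r$. This settles the problem of Stromquist and Woodall on the segment and proves a conjecture of Goldberg and Li on the number of cuts. The proof realizes an iterated topological join as a space of multiple coverings of the circle, and then applies the Fadell--Husseini index.
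\end{abstract}

\maketitle

\section{Introduction}

Most measure partition theorems divide several measures into equal shares, because equal shares supply the symmetry that topological methods need. In this paper we ask for a single share of a prescribed size, and we want it to consist of as few pieces as possible.

All our measures are Borel probability measures without atoms, on the segment $[0,1]$ or on the circle $\R/\Z$. The endpoints of intervals therefore play no role, and we ignore them when we speak of partitions and coverings. We write $[n]:=\{1,\ldots,n\}$.

\medskip
The basic result on equal shares is due to Hobby and Rice \cite{HR} for $r=2$ and to Alon \cite{Alon} for all $r$.

\begin{theoremNS}
For any measures $\mu_1,\ldots,\mu_m$ on $[0,1]$ and any $r\geq2$, there is a partition of $[0,1]$ into sets $K_1,\ldots,K_r$, made of at most $(r-1)m+1$ intervals in total, such that $\mu_j(K_i)=1/r$ for all $i$ and $j$.
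\end{theoremNS}

Think of a necklace with $m$ kinds of beads that was stolen by $r$ thieves. Now suppose that one thief has been promised a fraction $\alpha$ of every kind, and wants to leave with few pieces. In 1985 Stromquist and Woodall \cite{SW} gave a bound that does not depend on $\alpha$.

\begin{theoremSW}
For any measures $\mu_1,\ldots,\mu_m$ on $[0,1]$ and any $0<\alpha<1$, there is a union $K$ of at most $m$ intervals such that $\mu_j(K)=\alpha$ for all $j$. On the circle, $m-1$ arcs are enough if $m\geq2$.
\end{theoremSW}

They showed that these numbers are optimal when $\alpha$ is irrational. For rational $\alpha$ fewer intervals may suffice, as the case $\alpha=1/r$ shows, and they left the general rational case open. The question of dividing in an arbitrary ratio was raised again by Simmons and Su \cite{SS}. There are three natural quantities to determine.

\begin{definition}
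Let $m\geq1$ and $0<\alpha<1$. Given measures $\mu_1,\ldots,\mu_m$, call a set $K$ an \emph{$\alpha$-share} if $\mu_j(K)=\alpha$ for all $j$.
\begin{enumerate}
\item Let $I(m,\alpha)$ be the least $n$ such that any $m$ measures on $[0,1]$ have an $\alpha$-share that is a union of at most $n$ intervals.
\item Let $A(m,\alpha)$ be the least $n$ such that any $m$ measures on the circle have an $\alpha$-share that is a union of at most $n$ arcs.
\item Let $C(m,\alpha)$ be the least $n$ such that any $m$ measures on $[0,1]$ have an $\alpha$-share that can be separated from its complement by at most $n$ cuts.
\end{enumerate}
\end{definition}

The closest earlier work is that of Goldberg and Li \cite{GL}. For $\alpha=s/r$ in lowest terms they proved that $C(m,\alpha)\geq 2(r-1)m/r-r$, and they conjectured that $2(r-1)m/r$ cuts always suffice. They confirmed this for a family of fractions obtained by repeatedly taking complements and applying the Necklace Splitting theorem. When $r$ is prime, that family contains only $1/r$ and $(r-1)/r$. The first missing fraction is $2/5$. For it, bisecting a $\frac45$-share takes about $9m/5$ cuts, while the conjectured number is $8m/5$.

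\medskip
We prove the following results. From now on $r$ and $s$ are coprime integers with $0<s<r$.

\begin{theorem}\label{thm:segment}
For every $m\geq1$,
\[
I\big(m,\tfrac sr\big)=\Big\lfloor\frac{(r-1)m+s}{r}\Big\rfloor .
\]
\end{theorem}

Together with the irrational case, this determines $I(m,\alpha)$ for all $m$ and $\alpha$. On the circle the numerator disappears from the bounds.

\begin{theorem}\label{thm:circle}
For every $m\geq1$,
\[
\Big\lfloor\frac{(r-1)m}{r}\Big\rfloor\leq A\big(m,\tfrac sr\big)\leq\Big\lfloor\frac{(r-1)m+1}{r}\Big\rfloor .
\]
In particular, the two bounds agree unless $m\equiv1\pmod r$.
\end{theorem}

We do not determine which bound is correct in the exceptional residue class. For cuts we prove the conjecture of Goldberg and Li, and locate the exact number to within one.

\begin{theorem}\label{thm:cuts}
For every $m\geq1$,
\[
\Big\lfloor\frac{2(r-1)m}{r}\Big\rfloor-1\leq C\big(m,\tfrac sr\big)\leq\Big\lfloor\frac{2(r-1)m}{r}\Big\rfloor .
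\]
\end{theorem}

The upper bounds come from restoring the lost symmetry. We look for $r$ shares at once and allow them to overlap.

\begin{theorem}\label{thm:cover}
For any $m$ measures on the circle, or on the segment, there are $\frac sr$-shares $K_1,\ldots,K_r$ that cover every point exactly $s$ times and have the following properties.
\begin{enumerate}
\item On the circle, they consist of at most $(r-1)m+1$ arcs in total.
\item On the segment, they consist of at most $(r-1)m+s$ intervals in total, and their numbers of cuts add up to at most $2(r-1)m$.
\end{enumerate}
\end{theorem}

For $s=1$ this is the Necklace Splitting theorem. The first part says that on the circle an $s$-fold covering needs no more arcs than Alon's theorem uses for a partition.

\medskip
Our approach is related to that of Blagojevi\'c and Sober\'on \cite{BS}. They realize the join of two spaces of partitions geometrically, by sliding a cut between the two partitions. Every factor of an iterated join then raises the Fadell--Husseini index at a fixed cost in pieces. If one simply uses $s$-element sets of thieves as labels, then every factor can cost $s$ new intervals, which is too many. We construct a realization of the join by $s$-fold coverings in which every factor costs only one arc. To do so we let the thieves race along an ordinary labeled necklace, and give the point $x$ to the first $s$ thieves whose score reaches a level determined by $x$. This rule is a continuous relative of the least-recently-used rule for paging \cite{ST}, in which each request causes at most one eviction.

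\medskip
Section \ref{sec:spaces} constructs the configuration spaces. Section \ref{sec:proof} proves Theorem \ref{thm:cover} and with it all the upper bounds. Section \ref{sec:lower} contains the lower bounds and a discrete consequence, and Section \ref{sec:open} lists the questions that remain.

\section{Configuration spaces of ranked necklaces}\label{sec:spaces}

Fix a prime $p$ and an integer $N\geq1$. We identify the set of thieves with the group $G=\Z/p$, which acts on itself by translation.

\medskip
Given two labeled partitions $\K$ and $\K'$ of $[0,1]$ and $a\in[0,1]$, let $\K*_a\K'$ be the labeled partition that shows a rescaled copy of $\K$ on $[0,a]$ and a rescaled copy of $\K'$ on $[a,1]$. Up to rescaling, this is the one-dimensional case of the operation in \cite{BS}. Iterating it, starting from the $p$ partitions with a single piece, gives the classical model for necklace splitting; see \cite{Alon,Mat}.

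\begin{definition}
Let $\X:=G^{*(N+1)}$ be the $(N+1)$-fold join, with the diagonal action of $G$. A point $\xi=t_0g_0+\cdots+t_Ng_N$ of $\X$ represents the partition of $(0,1]$ into consecutive intervals of lengths $t_0,\ldots,t_N$ with labels $g_0,\ldots,g_N$. We extend this partition to $\R$ with period one. Its non-empty intervals $(a,b]$ are the \emph{pieces} of $\xi$.

Let $B_i\subseteq\R$ be the union of the pieces with label $i$, and let $\lambda_i$ be the length of $B_i\cap(0,1]$. We set
\[
\X^\circ:=\{\xi\in\X:\lambda_i>0\text{ for all }i\in G\}.
\]
\end{definition}

There are at most $N+1$ pieces in each period. Next we turn the labels into rankings of the thieves.

\begin{definition}
Let $\xi\in\X^\circ$. The \emph{score} of thief $i$ at time $y\in\R$ is
\[
u_i(y):=\int_{-\infty}^{y}2^{\lfloor t\rfloor}\,\mathbf 1_{B_i}(t)\,dt .
\]
The \emph{arrival time} of thief $i$ at level $z>0$ is
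\[
T_i(z):=\min\{y\in\R:u_i(y)\geq z\},
\]
and the \emph{rank} of thief $i$ at level $z$ is
\[
\rho_i(z):=\#\{j\in G:T_j(z)\leq T_i(z)\}.
\]
A level $z$ is a \emph{stop} of thief $i$ if $z=u_i(b)$ for some piece $(a,b]$ with label $i$. We denote by $E(z)$ the set of thieves for which $z$ is a stop.
\end{definition}

The function $u_i$ is strictly increasing on the pieces with label $i$ and constant on all other pieces. It depends continuously on $(\xi,y)$, and it satisfies
\begin{equation}\label{eq:scale}
u_i(0)=\lambda_i,\qquad u_i(y+1)=2u_i(y).
\end{equation}
Consequently $T_i(2z)=T_i(z)+1$ and $\rho_i(2z)=\rho_i(z)$. Each stop of thief $i$ comes from a piece with label $i$, and translating a piece by one doubles its stop. Hence, for every $z_0>0$,
\begin{equation}\label{eq:stops}
\sum_{z_0\leq z<2z_0}|E(z)|\leq N+1 .
\end{equation}

\begin{claim}\label{claim:ranks}
Let $\xi\in\X^\circ$. For every $z>0$ the map $i\mapsto\rho_i(z)$ is a bijection from $G$ to $[p]$. Each $\rho_i$ is left-continuous, and it is locally constant at the levels $z$ with $E(z)=\emptyset$. Moreover, if $\rho_i(z+)>\rho_i(z)$, then $i\in E(z)$.
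\end{claim}

\begin{proof}
As $(a,b]$ runs through the pieces with label $i$, the intervals $(u_i(a),u_i(b)]$ partition $(0,\infty)$. On each of them $T_i$ is the inverse of $u_i|_{(a,b]}$. Thus $T_i$ is increasing and left-continuous, it is continuous away from the stops of $i$, and it takes values in $B_i$. The sets $B_i$ are pairwise disjoint, so the $p$ arrival times at any level are distinct. This proves the first two assertions.

Suppose that $i\notin E(z)$ and $T_i(z)<T_j(z)$. For $z'$ slightly larger than $z$ we have $T_i(z')<T_j(z)\leq T_j(z')$. So no thief overtakes $i$ at level $z$, and $\rho_i(z+)\leq\rho_i(z)$.
\end{proof}

\medskip
We use the rankings to divide a function among the thieves. A \emph{step function} is a left-continuous function $h\colon\R/\Z\to\Z_{\geq0}$ with finitely many discontinuities. Its \emph{descent} is
\[
\des(h):=\sum_{x\in\R/\Z}\big(h(x)-h(x+)\big)_+ ,
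\]
where $t_+:=\max\{t,0\}$. If $h$ is the indicator function of a non-empty proper subset of the circle, then $\des(h)$ is the number of arcs of that subset.

When $n\geq 0$ objects are dealt one at a time to the thieves, in the order of their ranks, the thief of rank $\rho$ receives
\[
\sigma(n,\rho):=\Big\lceil\frac{n-\rho+1}{p}\Big\rceil\in\Big\{\Big\lfloor\frac np\Big\rfloor,\Big\lceil\frac np\Big\rceil\Big\}
\]
of them. This number is non-decreasing in $n$ and non-increasing in $\rho$, and $\sum_{\rho=1}^p\sigma(n,\rho)=n$. In particular, for all $n,n'\geq0$,
\begin{equation}\label{eq:deal}
\sum_{\rho=1}^p\big(\sigma(n,\rho)-\sigma(n',\rho)\big)_+=(n-n')_+ .
\end{equation}

\begin{definition}\label{def:shares}
Let $h$ be a step function. If $h$ is not constant, choose the origin of the circle so that $h(0)>h(0+)$. Let $k\in[p]$ satisfy $k\equiv h(0)\pmod p$. For $\xi\in\X^\circ$, let $z_0=z_0(\xi)$ be the $k$-th largest of the numbers $\lambda_i$, counted with multiplicity. The \emph{portion} of thief $i$ is the function
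\[
h_i^\xi(x):=\sigma\big(h(x),\rho_i(2^xz_0)\big),\qquad x\in\R/\Z .
\]
\end{definition}

Since $\rho_i(2z)=\rho_i(z)$, the portions are well defined. By Claim \ref{claim:ranks} they are step functions whose sum is $h$. The number $z_0$ is continuous in $\xi$ and $G$-invariant, so the action of $G$ permutes the portions.

The next claim says that each factor of the join costs at most one unit of descent. Our choice of $z_0$ saves one further unit when $h$ is not constant.

\begin{claim}\label{claim:count}
For every $\xi\in\X^\circ$,
\[
\sum_{i\in G}\des(h_i^\xi)\leq N+\max\{\des(h),1\}.
\]
\end{claim}

\begin{proof}
Fix $x\in[0,1)$ and put $z=2^xz_0$. Write $n=h(x)$, $n'=h(x+)$, $\rho_i=\rho_i(z)$ and $\rho_i'=\rho_i(z+)$. The contribution of $x$ to the total descent is
\[
\delta(x):=\sum_{i\in G}\big(\sigma(n,\rho_i)-\sigma(n',\rho_i')\big)_+ .
\]
The difference $\sigma(n,\rho_i)-\sigma(n,\rho_i')$ is at most one. It is positive only if $\rho_i'>\rho_i$, and then $i\in E(z)$ by Claim \ref{claim:ranks}. Together with \eqref{eq:deal}, this gives
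\begin{equation}\label{eq:local}
\delta(x)\leq|E(z)|+(n-n')_+ .
\end{equation}
Summing over $x$ and using \eqref{eq:stops}, we see that the total descent is at most $N+1+\des(h)$. This proves the claim if $h$ is constant.

Now suppose that $h$ is not constant. It is enough to improve \eqref{eq:local} by one at $x=0$, where $z=z_0$ and $n>n'$. Let
\[
L:=\{i:\lambda_i>z_0\},\qquad M:=\{i:\lambda_i=z_0\}.
\]
By the choice of $z_0$ we have $|L|<k\leq|L|+|M|$. Also $M\subseteq E(z_0)$. Indeed, if $(a,b]$ is the last piece with label $i$ such that $b\leq0$, then $u_i(b)=u_i(0)=\lambda_i$.

By \eqref{eq:scale}, for any level $w$ we have $T_i(w)\leq0$ if and only if $\lambda_i\geq w$. So at level $z_0$ the thieves of $L\cup M$ hold the first $|L|+|M|$ ranks, and at levels slightly above $z_0$ the thieves of $L$ hold the first $|L|$ ranks.

Write $n=pq+k$. Then $\sigma(n,\rho)$ equals $q+1$ for $\rho\leq k$ and $q$ otherwise, while $\sigma(n-1,\rho)$ equals $q+1$ for $\rho<k$ and $q$ otherwise. Hence $\sigma(n,\rho_i)-\sigma(n-1,\rho_i')$ is at most one, and it is positive only if $\rho_i\leq k$ and $\rho_i'\geq k$. The first condition forces $i\in L\cup M$, and the second forces $i\notin L$. Applying \eqref{eq:deal} to $n-1$ and $n'$, we obtain
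\[
\delta(0)\leq|M|+(n-1-n')\leq|E(z_0)|+(n-n')-1 . \qedhere
\]
\end{proof}

\begin{claim}\label{claim:continuity}
For every measure $\mu$ on the circle and every $i\in G$, the integral $\int h_i^\xi\,d\mu$ is a continuous function of $\xi\in\X^\circ$.
\end{claim}

\begin{proof}
Let $\xi_\nu\to\xi$ in $\X^\circ$. For all but finitely many $x\in[0,1)$, the level $z=2^xz_0(\xi)$ is not a stop of any thief for $\xi$. Fix such an $x$. For every thief $j$ and every $\eta>0$, the scores of $\xi$ satisfy
\[
u_j(T_j(z)-\eta)<z<u_j(T_j(z)+\eta).
\]
The scores and $z_0$ are continuous, so the arrival time of $j$ for $\xi_\nu$ at level $2^xz_0(\xi_\nu)$ converges to $T_j(z)$. These limits are distinct. Therefore $h_i^{\xi_\nu}(x)=h_i^\xi(x)$ for all large $\nu$. Since $\mu$ has no atoms, the claim follows by dominated convergence.
\end{proof}

We have not defined the portions outside $\X^\circ$. The last claim of this section controls them near that set. Put $\varepsilon:=2^{-p}/p$.

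\begin{claim}\label{claim:gap}
Let $\xi\in\X^\circ$ satisfy $\min_i\lambda_i<2\varepsilon$. Then there is a non-empty proper subset $S\subset G$ such that $\lambda_i>\lambda_j$ and $h_i^\xi\geq h_j^\xi$ for all $i\in S$ and $j\notin S$.
\end{claim}

\begin{proof}
List the numbers $\lambda_i$ in decreasing order. The first is at least $1/p$ and the last is less than $2^{1-p}/p$, so one of them is more than twice the next. This gives a non-empty proper subset $S$ with $\lambda_i>2\lambda_j$ for all $i\in S$ and $j\notin S$. For such $i,j$ and any $y$, equation \eqref{eq:scale} yields
\[
u_i(y)\geq2^{\lfloor y\rfloor}\lambda_i>2^{\lfloor y\rfloor+1}\lambda_j\geq u_j(y).
\]
Thus $i$ arrives before $j$ at every level, and $h_i^\xi\geq h_j^\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:cover} and of the upper bounds}\label{sec:proof}

We first treat a prime number of thieves. We do this for an arbitrary step function, so that the result can be iterated.

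\begin{proposition}\label{prop:prime}
Let $p$ be a prime, let $\mu_1,\ldots,\mu_m$ be measures on the circle, and let $h$ be a step function. Then $h$ is a sum of step functions $h_1,\ldots,h_p$ such that
\begin{enumerate}
\item[(a)] $\lfloor h(x)/p\rfloor\leq h_i(x)\leq\lceil h(x)/p\rceil$ for all $i$ and $x$,
\item[(b)] $\int h_i\,d\mu_j=\frac1p\int h\,d\mu_j$ for all $i$ and $j$, and
\item[(c)] $\sum_{i=1}^p\des(h_i)\leq(p-1)m+\max\{\des(h),1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N=(p-1)m$ in Section \ref{sec:spaces}. For every $\xi\in\X^\circ$ the portions $h_i^\xi$ satisfy (a), and they satisfy (c) by Claim \ref{claim:count}. It remains to find $\xi$ for which (b) holds.

Let $W_p:=\{y\in\R^G:\sum_iy_i=0\}$, with $G$ permuting the coordinates. Define maps $\Phi^\circ\colon\X^\circ\to W_p^{\oplus m}$ and $\Lambda\colon\X\to W_p^{\oplus m}$ by
\[
\Phi^\circ(\xi)_{i,j}:=\int h_i^\xi\,d\mu_j-\frac1p\int h\,d\mu_j,
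\qquad
\Lambda(\xi)_{i,j}:=\lambda_i-\frac1p ,
\]
for $i\in G$ and $j\in[m]$. Both maps are $G$-equivariant and continuous; for $\Phi^\circ$ we use Claim \ref{claim:continuity}.

Let $\psi\colon\X\to[0,1]$ be the function of $\min_i\lambda_i$ that equals $1$ on $[0,\varepsilon]$, equals $0$ from $2\varepsilon$ on, and is affine in between. Since $1-\psi$ vanishes in a neighborhood of $\X\setminus\X^\circ$, the formula
\[
\Phi:=(1-\psi)\,\Phi^\circ+\psi\,\Lambda
\]
defines a continuous $G$-equivariant map $\X\to W_p^{\oplus m}$.

We check that $\Phi(\xi)\neq0$ whenever $\psi(\xi)>0$. If $\psi(\xi)=1$, then $\Phi(\xi)=\Lambda(\xi)$, which is non-zero because $\varepsilon<1/p$. If $0<\psi(\xi)<1$, take the set $S$ from Claim \ref{claim:gap}. The numbers $\Phi^\circ(\xi)_{i,1}$ add up to zero, and those with $i\in S$ are at least as large as the others. The same holds for the numbers $\Lambda(\xi)_{i,1}$, with strict inequalities. Therefore
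\[
\sum_{i\in S}\Phi^\circ(\xi)_{i,1}\geq0
\qquad\text{and}\qquad
\sum_{i\in S}\Lambda(\xi)_{i,1}>0,
\]
and so $\Phi(\xi)\neq0$. Thus every zero of $\Phi$ lies in $\X^\circ$ and is a zero of $\Phi^\circ$, which is exactly condition (b).

\medskip
Suppose that $\Phi$ has no zero. Normalizing it gives a $G$-equivariant map
\begin{equation}\label{eq:map}
G^{*(N+1)}\longrightarrow S(W_p^{\oplus m}).
\end{equation}
For a $G$-space $X$, the Fadell--Husseini index is the ideal
\[
\ind_G(X):=\ker\big(H^*(\mathrm BG;\F_p)\to H^*(\mathrm EG\times_GX;\F_p)\big).
\]
A $G$-equivariant map $X\to Y$ forces $\ind_G(Y)\subseteq\ind_G(X)$; see \cite{FH}.

Since $p$ is prime, $G$ acts freely on the sphere $S(W_p^{\oplus m})$, which has dimension $N-1$. Its Borel construction is homotopy equivalent to its orbit space, and so
\[
H^N(\mathrm BG;\F_p)\subseteq\ind_G\big(S(W_p^{\oplus m})\big).
\]
The join $G^{*(N+1)}$ is $(N-1)$-connected. By the Serre spectral sequence of its Borel construction, its index contains no non-zero class of degree $N$. As $H^N(\mathrm BG;\F_p)\neq0$, the map \eqref{eq:map} cannot exist. (This is also a case of Dold's theorem \cite{Dold}.) Hence $\Phi$ has a zero.
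\end{proof}

We pass to composite $r$ by a factorization argument like Alon's \cite{Alon}.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
On the circle, let $h$ be the constant function $s$. In the case of the segment, identify it with a half of the circle, and let $h$ be equal to $s$ on that half and to $0$ on the other. Put $e:=\max\{\des(h),1\}$, so that $e=1$ in the first case and $e=s$ in the second. In both cases $\int h\,d\mu_j=s$ for all $j$.

We show that for every divisor $q>1$ of $r$, the function $h$ is a sum of step functions $g_1,\ldots,g_q$ such that
\begin{equation}\label{eq:induction}
\Big\lfloor\frac hq\Big\rfloor\leq g_i\leq\Big\lceil\frac hq\Big\rceil,
\qquad
\int g_i\,d\mu_j=\frac sq,
\qquad
\sum_{i=1}^q\des(g_i)\leq(q-1)m+e .
\end{equation}
For prime $q$ this is Proposition \ref{prop:prime}. Suppose that it holds for some $q>1$, and let $p$ be a prime such that $pq$ divides $r$. Since $s/q$ is not an integer, no $g_i$ is constant, and so $\des(g_i)\geq1$ for all $i$. Apply Proposition \ref{prop:prime} to each $g_i$. The resulting $pq$ functions have integrals $s/(pq)$. They satisfy the pointwise bounds because $\lfloor\lfloor n/q\rfloor/p\rfloor=\lfloor n/(pq)\rfloor$, and likewise for ceilings. Their total descent is at most
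\[
q(p-1)m+(q-1)m+e=(pq-1)m+e .
\]
This proves \eqref{eq:induction}.

Now take $q=r$. Since $0<s<r$, the functions $g_i$ are the indicator functions of $\frac sr$-shares $K_i$, and these shares cover every point exactly $s$ times. In the case of the segment they are contained in the segment. They have at most $(r-1)m+e$ components in total. Finally, on the segment exactly $s$ of the shares reach each of the two ends. Thus $2s$ endpoints of components are not cuts, and the numbers of cuts add up to at most $2(r-1)m$.
\end{proof}

The upper bounds in Theorems \ref{thm:segment}, \ref{thm:circle} and \ref{thm:cuts} follow by choosing, among $K_1,\ldots,K_r$, a share with the fewest intervals, arcs or cuts, respectively.

\section{Lower bounds and additional examples}\label{sec:lower}

Our examples are a variant of the alternating blocks of Goldberg and Li \cite[Section~3]{GL}, adjusted so that the count is exact for every $m$. Write $\alpha=s/r$. The two claims below are trivial for $m=1$, so we assume that $m\geq2$. Choose an integer $v\geq2$ with $vs\equiv1\pmod r$, so that
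\[
\lceil\alpha v\rceil=\alpha v+\frac{r-1}{r},
\]
and put $\ell:=(m-1)v$.

\begin{claim}\label{claim:segment}
$I(m,\alpha)\geq\lfloor((r-1)m+s)/r\rfloor$.
\end{claim}

\begin{proof}
Divide $[0,1]$ into $2\ell-1$ equal intervals, and call them alternately \emph{blocks} and \emph{gaps}, beginning and ending with a block. Distribute the $\ell$ blocks into $m-1$ groups of size $v$. For $j<m$, let $\mu_j$ be uniform on the $j$-th group. Let $\mu_m$ be uniform on the $\ell-1$ gaps.

Let $K$ be an $\alpha$-share with $n$ components. It meets at least $\lceil\alpha v\rceil$ blocks of each group, and it contains at most $\alpha(\ell-1)$ gaps. A component that meets $t$ blocks contains at least $t-1$ gaps. Summing over the components gives
\[
n\geq(m-1)\lceil\alpha v\rceil-\alpha(\ell-1)=\frac{(r-1)(m-1)+s}{r}.
\]
The ceiling of the right-hand side is $\lfloor((r-1)m+s)/r\rfloor$.
\end{proof}

\begin{claim}\label{claim:circle}
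$A(m,\alpha)\geq\lfloor(r-1)m/r\rfloor$.
\end{claim}

\begin{proof}
Use the same construction on the circle, now with $\ell$ blocks and $\ell$ gaps. An $\alpha$-share with $n$ arcs satisfies
\[
n\geq(m-1)\lceil\alpha v\rceil-\alpha\ell=\frac{(r-1)(m-1)}{r},
\]
and the ceiling of this number is $\lfloor(r-1)m/r\rfloor$.
\end{proof}

This completes the proofs of Theorems \ref{thm:segment} and \ref{thm:circle}. The next claim completes the proof of Theorem \ref{thm:cuts}.

\begin{claim}\label{claim:cuts}
$C(m,\alpha)\geq\lfloor2(r-1)m/r\rfloor-1$.
\end{claim}

\begin{proof}
Write $m=ar+b$ with $0\leq b<r$. Suppose first that $1\leq b\leq r/2$, so that $\lfloor2(r-1)m/r\rfloor=2(m-a)-1$. Taking complements shows that $C(m,\alpha)=C(m,1-\alpha)$, so we may assume that $s\geq r/2$. Then $I(m,\alpha)=m-a$, and a set with $m-a$ components needs at least $2(m-a)-2$ cuts.

If $b=0$ or $b>r/2$, then $\lfloor2(r-1)m/r\rfloor=2\lfloor(r-1)m/r\rfloor$. When we glue the ends of the segment, a set with $c$ cuts becomes a union of at most $\lceil c/2\rceil$ arcs. Hence $C(m,\alpha)\geq2A(m,\alpha)-1$, and Claim \ref{claim:circle} applies.
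\end{proof}

The results also apply to necklaces made of indivisible beads, and the thief may decide how each quota is rounded.

\begin{corollary}
Consider an open necklace with $a_j\geq1$ beads of kind $j$, for $j\in[m]$. For each $j$ choose $n_j\in\{\lfloor\alpha a_j\rfloor,\lceil\alpha a_j\rceil\}$. Then there are at most $\lfloor((r-1)m+s)/r\rfloor$ disjoint strings of consecutive beads that together contain exactly $n_j$ beads of each kind $j$.
\end{corollary}

\begin{proof}
Replace the beads by equal intervals, let $\mu_j$ be uniform on those of kind $j$, and apply Theorem \ref{thm:segment}. Suppose that the share contains $f_j$ whole beads and $q_j$ partial beads of kind $j$. Then $f_j\leq n_j\leq f_j+q_j$. Complete $n_j-f_j$ of the partial beads and discard the others. Neither operation increases the number of components.
\end{proof}

\section{Open questions and remarks}\label{sec:open}

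Theorem \ref{thm:circle} leaves one residue class undecided. In that class the upper bound is attained when $m=1$. It is also attained when $r=2$, because $m$ measures supported on disjoint arcs need at least $m$ cuts. The first case that our bounds do not decide is $2\leq A(4,\frac13)\leq3$.

\begin{problem}
Determine $A(m,s/r)$ when $r\geq3$, $m>1$ and $m\equiv1\pmod r$.
\end{problem}

For cuts, our results give the exact value in at least about half of the residue classes. Let $m=ar+b$ with $2\leq b\leq\max\{s,r-s\}$. Theorem \ref{thm:circle} gives a share with at most $2(m-a)-2$ cuts. Theorem \ref{thm:segment}, applied to the larger of $\alpha$ and $1-\alpha$, shows that this many can be necessary. In the other classes Theorem \ref{thm:cuts} leaves two possible values.

\begin{problem}
Determine $C(m,s/r)$ in the remaining residue classes.
\end{problem}

Finally, one may replace intervals by convex sets in $\R^d$. For absolutely continuous measures, projecting to a line shows that $I(m,\alpha)$ parallel slabs are always enough. For $\alpha=1/p$ with $p$ prime, the theorem of Blagojevi\'c and Sober\'on \cite{BS} reduces the number of convex pieces to roughly $m/d$. Akopyan and Karasev \cite{AK} showed that a single convex set cuts the fraction $1/r$ from any $d+1$ measures. Our rankings use the order of the line, and we do not know whether a similar gain is possible for other fractions.

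\begin{problem}
Is there an absolute constant $c$ such that, for every $0<\alpha<1$, any $m$ absolutely continuous measures in $\R^d$ have an $\alpha$-share that is a union of at most $c\lceil m/d\rceil$ convex sets?
\end{problem}

\end{document}
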